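\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\newcommand{\head}[1]{\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\topic}[1]{\vspace{4mm}\noindent\textsc{#1}}
\newcommand{\refer}[1]{\vspace{2mm}\noindent\textsc{#1}}

\title{What can replace the Gindikin set: joint shape parameters and polynomial variance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given functions $\kappa_1,\ldots,\kappa_r$ which are independent modulo affine functions, consider the set of $t\in\R^r$ such that $\exp\sum t_j\kappa_j$ is the Laplace transform of a positive measure. We prove that the sets obtained in this way are exactly the closed additive semigroups which contain $0$ and lie in a closed convex cone without lines. We also prove that every finite union of points and closed intervals of $(0,\infty)$ which contains a half-line, and whose pairwise sums are interior points, is the exact set of shape parameters of an exponential family on the integers with a polynomial variance function.
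\end{abstract}

\section{Introduction}

Let $V$ be a simple Euclidean Jordan algebra with unit $e$, rank $r$ and Peirce constant $d$. The function $\det(e-\theta)^{-p}$ is the Laplace transform of a probability, the Wishart distribution, if and only if $p$ belongs to
\begin{equation}\label{gin}
\Lambda_V=\Big\{0,\frac d2,\ldots,\frac d2(r-1)\Big\}\cup\Big(\frac d2(r-1),\infty\Big).
\end{equation}
If each of the $r$ principal minors receives its own exponent, we get the Riesz distributions. The admissible exponents then form a finite union of translated cones in $\R^r$, with dimensions from $0$ to $r$.

Letac and Weso{\l}owski (2010) start from independent irreducible variables $X$ and $Y$ in a bare linear space. They assume that $\mathbb{E}(X|X+Y)=a(X+Y)$ and that a quadratic regression condition holds. The second condition makes the variance function quadratic. It produces the Jordan algebra, and with it the set (\ref{gin}). The first condition says only that the two cumulant functions are proportional.

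This paper asks what survives of (\ref{gin}) when the quadratic structure is relaxed. We give two answers.

First, consider any linear family $\kappa_t=t_1\kappa_1+\cdots+t_r\kappa_r$. The set of $t$ for which $\kappa_t$ is a cumulant function is closed and stable under addition, and the convexity of cumulant functions confines it to a cone. Theorem 3.1 says that there is no other constraint, whatever the number of parameters. Theorem 3.2 says that a given family can be perturbed, as little as we wish, so as to cut its parameter set down to any closed subsemigroup.

Second, keep the variance function polynomial but let its degree grow. Theorem 5.1 shows that, on the real line already, isolated points and gaps can be placed almost at will. For instance, there is a polynomial $W$ such that $tW(m/t)$ is a variance function on $(0,\infty)$ exactly when
$$t\in\{1,\sqrt2\}\cup[3/2,8/5]\cup[7/4,\infty).$$
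The same sets occur for the problem of deciding when $P^{-t}$ has nonnegative Taylor coefficients, where $P$ is a polynomial.

Everything rests on Proposition 3.3, a statement about moments and cumulants indexed by the subsets of a finite set. Its proof uses the law of large numbers to merge finitely many statistical tests into one.

\section{Some history of the subject}

\noindent\textsc{Gindikin sets.} The set (\ref{gin}) and its version with $r$ parameters are due to Gindikin (1975). See Chapter VII of Faraut and Kor\'anyi (1994) for symmetric cones, and Ishi (2000) for homogeneous cones. Letac and Weso{\l}owski (2008) treat the negative powers of quadratic polynomials. Scott and Sokal (2014) treat determinants, quadratic forms and spanning tree polynomials, in connection with the positivity of the Taylor coefficients of $P^{-t}$.

\topic{J{\o}rgensen sets.} For a single cumulant function $\kappa$, the set of $t>0$ such that $t\kappa$ is a cumulant function is the index set of the exponential dispersion model of J{\o}rgensen (1987). It is studied in Casalis and Letac (1994). Letac, Malouche and Maurer (2002) compute it for the sum of a negative binomial and a Bernoulli variable. These works determine the set for given families, whereas we prescribe the set and build the family.

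\topic{Polynomial variance functions.} On the real line, the families with a quadratic variance function are those of Morris (1982), and the cubic ones are those of Letac and Mora (1990). All of them are infinitely divisible, except the binomial. In higher dimension, a homogeneous quadratic variance function leads to the Wishart families (Casalis (1991)), hence to (\ref{gin}). Thus in low degree the known parameter sets are half-lines, arithmetic progressions, or a progression followed by a half-line.

\topic{Powers of kernels.} The same shape appears for Hadamard powers of matrices (FitzGerald and Horn (1977)). Baslingker and Dan (2022) construct matrices whose positive powers fill several disjoint intervals. Neumaier (2018) lists the elementary properties of the corresponding sets for general kernels, and notes that these sets can be complicated.

\topic{Borrowed ideas.} It goes back to L\'evy (1937) that the exponential of a polynomial with a negative coefficient can have nonnegative coefficients, when the other terms dominate. Lemma 3.4 is a form of this idea. Replicating an experiment in order to test one distribution against a compact set of alternatives is a standard device of asymptotic statistics. Section 5 uses the singularity analysis of Flajolet and Odlyzko (1990).

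\section{Main result}

Let $\Theta\subset\R^n$ be open and convex. We say that $k:\Theta\to\R$ is a \emph{cumulant function} if $e^{k(\theta)}=\int e^{\<\theta,x\>}\mu(dx)$ on $\Theta$ for some positive measure $\mu$. We use three classical facts (see Curtiss (1942) and Widder (1941)).
\begin{itemize}
\item[(F1)] A finite pointwise limit of cumulant functions on $\Theta$ is a cumulant function.
\item[(F2)] If $k$ is real analytic on $\Theta$ and is a cumulant function on a nonempty open subset, then it is a cumulant function on $\Theta$. This is Landau's theorem, applied along segments.
\item[(F3)] If $\sum f_ne^{nu}$ converges absolutely on an open interval and is there the Laplace transform of a positive measure, then $f_n\geq0$ for all $n$.
\end{itemize}
For real analytic functions $\kappa_1,\ldots,\kappa_r$ on $\Theta$ we write $\kappa_t=\sum t_j\kappa_j$, and we define their \emph{Gindikin set} by
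$$\mathcal{G}(\kappa)=\{t\in\R^r\,;\ \kappa_t\ \hbox{is a cumulant function}\}.$$
A subscript $t$ on $\kappa$, $g$, $G$, $\Gamma$, $h$ or $H$ always indicates linear dependence on $t$. For a power series $f$, we write $f\succeq0$ if all its coefficients are nonnegative, and $\|f\|$ for the sum of their absolute values. A \emph{semigroup} is a subset of $\R^r$ which contains $0$ and is stable under addition. It is \emph{proper} if it lies in a closed convex cone containing no line.

\head{Theorem 3.1} For $\Sigma\subset\R^r$ the following are equivalent.
\begin{enumerate}
\item $\Sigma=\mathcal{G}(\kappa)$ for some $n$, $\Theta$ and $\kappa_1,\ldots,\kappa_r$ such that $\kappa_t$ is affine only for $t=0$.
\item $\Sigma$ is a closed proper semigroup.
\item There are linearly independent real power series $\Gamma_1,\ldots,\Gamma_r$ in one variable, vanishing at $0$ and with radius of convergence greater than $1$, such that $\Sigma=\{t\,;\ e^{\Gamma_t}\succeq0\}$.
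\end{enumerate}

\head{Theorem 3.2} Let $\kappa_1,\ldots,\kappa_r$ be real analytic on $\Theta\ni0$, and let $\Sigma\subset\mathcal{G}(\kappa)$ be a closed proper semigroup. Let $v\in\R^n\setminus\{0\}$ and $\varepsilon>0$. Then there exist $R>1$ and a series $\Gamma_t(z)=\sum_{i\geq1}\<c_i,t\>z^i$ with $\sum|c_i|R^i\leq\varepsilon$ such that $e^{\Gamma_t}\succeq0$ for $t\in\Sigma$, and such that the family
$$\kappa_t(\theta)+\Gamma_t(e^{\<\theta,v\>}),\qquad \theta\in\Theta,\ \<\theta,v\><\log R,$$
has Gindikin set exactly $\Sigma$.

\vspace{4mm}
We prepare the proofs with a proposition and two lemmas. Fix a closed semigroup $\Sigma$ contained in a closed convex cone $K$ without lines. Fix also a linear form $\ell$ which is positive on $K\setminus\{0\}$. Then $|t|\leq C_0\ell(t)$ on $K$ for some constant $C_0$.

For a finite set $I$, let $\mathcal{A}_I$ be the algebra of polynomials in $(z_i)_{i\in I}$ modulo the relations $z_i^2=0$. Its elements are written $x=\sum_{A\subset I}x(A)z^A$, where $z^A=\prod_{i\in A}z_i$. A function $\varphi$ on the subsets of $I$ is identified with the linear form $\varphi(x)=\sum\varphi(A)x(A)$. The constant function $1$ gives the form $\sigma(x)=\sum x(A)$.

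A \emph{scheme} is a linear map $t\mapsto g_t\in\mathcal{A}_I$ with $g_t(\emptyset)=0$. We put $m_t=\exp g_t$, so that $m_{s+t}=m_sm_t$. The set $\Sigma(g)=\{t\,;\ m_t\succeq0\}$ is a closed semigroup. We call $g$ \emph{admissible} if $\Sigma\subset\Sigma(g)$. If $g$ and $g'$ use disjoint sets of variables, then
\begin{equation}\label{cap}
\Sigma(g+g')=\Sigma(g)\cap\Sigma(g'),
\end{equation}
because $m_t$ and $m'_t$ have constant term $1$.

\head{Proposition 3.3} For every compact set $B$ disjoint from $\Sigma$, there is an admissible scheme $g$ such that $\Sigma(g)\cap B=\emptyset$.

\head{Proof.} Let $\Sigma^*$ be the intersection of the sets $\Sigma(g)$ over all admissible $g$. It is closed and contains $\Sigma$. If $\lambda$ is a linear form which is nonnegative on $K$, the scheme $\lambda(t)z$ in one variable is admissible. Hence $\Sigma^*\subset K$. By compactness and (\ref{cap}), any compact set disjoint from $\Sigma^*$ is disjoint from a single admissible $\Sigma(g)$. So we have to prove that $\Sigma^*=\Sigma$.

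Let $t^*\in\Sigma^*$. The set of $t_0\in\Sigma^*$ such that $t^*-t_0\in\Sigma$ is nonempty and compact. Choose $t_0$ in it with $\ell(t_0)$ minimal. Then
\begin{equation}\label{min}
t_0-s\notin\Sigma^*\quad\hbox{for all }s\in\Sigma\setminus\{0\}.
\end{equation}
It is enough to show that $t_0=0$. Suppose that $t_0\neq0$. Taking $s=t_0$ in (\ref{min}) shows that $t_0\notin\Sigma$. We shall build an admissible scheme which excludes $t_0$, and this will contradict $t_0\in\Sigma^*$.

\topic{Step 1: the small elements of $\Sigma$.} Let $\Sigma_\delta=\{t\in\Sigma\,;\ \ell(t)\leq\delta\}$. By Carath\'eodory's theorem, a point of the convex cone generated by $\Sigma_\delta$ has the form $\sum_{i=1}^r a_is_i$ with $a_i\geq0$ and $s_i\in\Sigma_\delta$. Its distance to $\sum\lfloor a_i\rfloor s_i\in\Sigma$ is at most $rC_0\delta$. Since $\Sigma$ is closed, we can fix $\delta\in(0,1)$ such that $t_0$ is not in the closure of this cone. By separation, there are a linear form $\lambda$ and a constant $C>0$ such that
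\begin{equation}\label{lam}
\lambda(t_0)=-1,\qquad\lambda\geq0\ \hbox{on }\Sigma_\delta,\qquad\lambda+C\ell\geq0\ \hbox{on }K.
\end{equation}

\topic{Step 2: finitely many tests.} Put $c=\ell(t_0)+1$ and $S=\{s\in\Sigma\,;\ \delta\leq\ell(s)\leq c\}$. By (\ref{min}), the compact set $t_0-S$ is disjoint from $\Sigma^*$, hence from $\Sigma(g)$ for some admissible $g$. We add to $g$ the term $\ell(t)z_0$ in a new variable, and we call $I$ the resulting index set.

We claim that there are finitely many linear forms $\varphi_j$ on $\mathcal{A}_I$ with the following two properties.
\begin{itemize}
\item[(a)] $\varphi_j(m_{t_0})<0$ for every $j$.
\item[(b)] If $t\in\Sigma$ and $\ell(t)\geq\delta$, there is an index $j$ such that $\varphi_j(z^Em_t)\geq0$ for all $E\subset I$.
\end{itemize}
For $s\in S$, choose $A\subset I$ with $m_{t_0-s}(A)<0$, and set
$$\varphi(x)=(xm_{-s})(A)+\eta\,\sigma(x).$$
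For small $\eta>0$ we have $\varphi(m_{t_0})<0$. Moreover $\varphi(z^Em_s)=\mathbf{1}_{A=E}+\eta\,\sigma(z^Em_s)\geq\eta$ for all $E$. Hence $\varphi(z^Em_t)>0$ for all $E$ when $t$ is near $s$. Finitely many such neighbourhoods cover $S$.

For $\ell(t)\geq c$ we use one more form: $\varphi(A)=1$ if $0\in A$, and $\varphi(A)=-c$ otherwise. Write $m_t=(1+\ell(t)z_0)m'_t$, where $m'_t$ does not involve $z_0$. Then $\varphi(z^Em_t)$ equals $\sigma(z^Em'_t)$ if $0\in E$, and it equals $(\ell(t)-c)\sigma(z^Em'_t)$ if $0\notin E$. This gives (b) for $\ell(t)\geq c$, and also (a). The claim is proved.

\topic{Step 3: one test.} Since $t_0\in\Sigma^*$, the formula $\pi(A)=m_{t_0}(A)/\sigma(m_{t_0})$ defines a probability on the subsets of $I$. By (a), we may scale each $\varphi_j$ so that its mean under $\pi$ is $-2$.

Let $J$ be the union of $N$ disjoint copies of $I$. Let $G_t\in\mathcal{A}_J$ be the sum of the $N$ copies of $g_t$, and put $M_t=\exp G_t$. For a subset $A=(A_1,\ldots,A_N)$ of $J$, define
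$$\overline\varphi_j(A)=\frac1N\sum_{i=1}^N\varphi_j(A_i),\qquad
f(A)=\max\Big(0,\ 1+\max_j\overline\varphi_j(A)\Big).$$
Let $t$ and $j$ be as in (b). For every $E=(E_1,\ldots,E_N)$ we have
$$\overline\varphi_j(z^EM_t)=\frac1N\sum_{i=1}^N\varphi_j(z^{E_i}m_t)\prod_{i'\neq i}\sigma(z^{E_{i'}}m_t)\geq0.$$
Since $f\geq1+\overline\varphi_j$ pointwise and $z^EM_t\succeq0$, it follows that
\begin{equation}\label{big}
f(z^EM_t)\geq\sigma(z^EM_t)\qquad(t\in\Sigma,\ \ell(t)\geq\delta,\ E\subset J).
\end{equation}
On the other hand, $f(M_{t_0})/\sigma(M_{t_0})$ is the mean of $f$ under $\pi^{\otimes N}$. The function $f$ is bounded uniformly in $N$, and each $\overline\varphi_j$ tends to $-2$ in probability. So this mean tends to $0$. We fix $N$ such that it is smaller than $1/(C\ell(t_0))$.

Now put $h_t(A)=\lambda(t)+C\ell(t)f(A)$, which is linear in $t$. Then
\begin{equation}\label{test}
h_t(z^EM_t)\geq0\quad(t\in\Sigma,\ E\subset J),\qquad\quad h_{t_0}(M_{t_0})<0.
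\end{equation}
Indeed, if $t\in\Sigma_\delta$ then $h_t\geq0$ pointwise. For the other $t\in\Sigma$, use (\ref{big}) and the last condition in (\ref{lam}). The inequality at $t_0$ follows from the choice of $N$.

\topic{Step 4: from the test to a scheme.} Let $H_t=\sum_{A\subset J}h_t(A)z^{J\setminus A}$. For $E\subset J$ we have
$$(H_tM_t)(J\setminus E)=\sum_{A\supset E}h_t(A)M_t(A\setminus E)=h_t(z^EM_t).$$
Introduce one more variable $w$, with $w^2=0$. Then $G_t+wH_t$ is a scheme, and its exponential is $M_t+wH_tM_t$. By (\ref{test}) this scheme is admissible and excludes $t_0$, which is the desired contradiction. $\square$

\vspace{4mm}
The next two lemmas take us from $\mathcal{A}_I$ to ordinary power series.

\head{Lemma 3.4} Let $\mathcal{N}\subset\N^k\setminus\{0\}$ and $\tau\geq0$. Let $f=\sum f_az^a$ satisfy $f_0=1$, $f_a\geq0$ for $a\notin\mathcal{N}$, and $\sum_{a\in\mathcal{N}}|f_a|\leq\min(\tau,1)$. Then
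$$f\prod_{a\in\mathcal{N}}(1-z^a)^{-\tau}\succeq0.$$

\head{Proof.} We may assume $\tau>0$. The ratio of two consecutive coefficients of $(1-x)^{-\tau}$ is $(\tau+i-1)/i\geq\min(\tau,1)$. Therefore the product $u=\prod(1-z^a)^{-\tau}$ satisfies $u\succeq\min(\tau,1)z^au$ for each $a\in\mathcal{N}$. Hence $fu\succeq u-\sum_{a\in\mathcal{N}}|f_a|z^au\succeq0$. $\square$

\head{Lemma 3.5} Let $B$ be compact and disjoint from $\Sigma$. There is a series $G_t(z)$ in one variable, vanishing at $0$ and convergent for $|z|<1$, such that $e^{G_t}\succeq0$ for every $t\in\Sigma$ and for no $t\in B$.

\head{Proof.} Choose $T>0$ with $\ell<T$ on $B$, and let $\Sigma'=\Sigma\cup\{t\in K\,;\ \ell(t)\geq T\}$. This is a closed semigroup in $K$, disjoint from $B$. It is generated by its elements with $\ell\leq2T$. Apply Proposition 3.3 to $\Sigma'$, and regard the resulting $g_t$ as an ordinary polynomial in $z_1,\ldots,z_k$ with squarefree monomials. Let $\mathcal{N}$ be the set of exponents of the monomials which are not squarefree, and put
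$$\widetilde g_t(z)=g_t(\varepsilon z)-\ell(t)\sum_{a\in\mathcal{N}}\log(1-z^a).$$
This series converges absolutely for $\max|z_i|<1$. The coefficient of $z^A$ is $\varepsilon^{|A|}m_t(A)$, both in $e^{\widetilde g_t}$ and in $f=e^{g_t(\varepsilon z)}$.

For $t\in K$ and $\varepsilon\leq1$ we have $\|g_t(\varepsilon z)\|\leq C_1\varepsilon\,\ell(t)$. So for small $\varepsilon$ we get $\|f-1\|\leq\min(\ell(t),1)$ whenever $\ell(t)\leq2T$. By Lemma 3.4, $e^{\widetilde g_t}\succeq0$ for the generators of $\Sigma'$, hence for all $t\in\Sigma'$. For $t\in B$, some squarefree coefficient is negative.

Finally substitute $z^{N_i}$ for $z_i$, where $N_i=L+(k+1)^{i-1}$ and $L=(k+1)^k$. Suppose that $\sum a_iN_i=\sum_{i\in A}N_i$. The right side is less than $(|A|+1)L$, so $\sum a_i\leq k$. Reducing modulo $L$ and reading the digits in base $k+1$ gives $a=\mathbf{1}_A$. Thus every squarefree coefficient survives the substitution unchanged. $\square$

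\head{Proof of Theorem 3.2.} Choose $\theta_*\in\Theta$ with $\<\theta_*,v\>=2a>0$. Put $R=e^a$ and $a_j=a(1+1/j)$, and
$$\Theta_0=\Theta,\qquad\Theta_j=\{\theta\in\Theta\,;\ \<\theta,v\><a_j\},\qquad
\Theta'=\{\theta\in\Theta\,;\ \<\theta,v\><a\}.$$
Write $\R^r\setminus\Sigma$ as a union of nonempty compact sets $B_1,B_2,\ldots$, and let $G^j_t$ be given by Lemma 3.5 for $B_j$. Starting from $\kappa^0=\kappa$, define on $\Theta_j$
$$\kappa^j_t(\theta)=\kappa^{j-1}_t(\theta)+G^j_t\big(e^{M_j(\<\theta,v\>-a_j)}\big),$$
where the integers $M_j$ are chosen successively as follows.

We claim that if $M=M_j$ is large, then $\kappa^j_t$ is a cumulant function on $\Theta'$ for no $t\in B_j$. Otherwise there are $M\to\infty$ and $t_M\to t\in B_j$ for which it is one. By (F2), it is then one on $\Theta_j$. Restrict it to the points
$$\theta=\frac{a_j+u/M}{2a}\,\theta_*,\qquad -2<u<-1.$$
These points tend to $a_j\theta_*/2a$, which lies in $\Theta_{j-1}$. So the restriction tends to a constant plus $G^j_t(e^u)$. By (F1) and (F3) we get $e^{G^j_t}\succeq0$, which is false. This proves the claim.

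By (F1) and the compactness of $B_j$, there is then $\eta_j>0$ with the following property: for $t\in B_j$, no function within $\eta_j|t|$ of $\kappa^j_t$, uniformly on $\Theta'$, is a cumulant function.

Write $G^j_t((ze^{-a_j})^{M_j})=\sum_i\<c^j_i,t\>z^i$. Since $R<e^{a_j}$, the sum $\sum_i|c_i^j|R^i$ tends to $0$ as $M_j\to\infty$. We take $M_j$ so large that the claim holds and that this sum is at most $2^{-j}\min(\varepsilon,\eta_1,\ldots,\eta_{j-1})$. Define
$$\Gamma_t(z)=\sum_{j\geq1}G^j_t\big((ze^{-a_j})^{M_j}\big).$$
If $t\in\Sigma$, then $e^{\Gamma_t}\succeq0$. So $\kappa_t(\theta)+\Gamma_t(e^{\<\theta,v\>})$ is the cumulant function of the convolution of two positive measures. If $t\in B_j$, this function is within $\eta_j|t|$ of $\kappa^j_t$ on $\Theta'$, so it is not a cumulant function. $\square$

\head{Proof of Theorem 3.1.} $1\Rightarrow2$. The set $\mathcal{G}(\kappa)$ is a semigroup by convolution, and it is closed by (F1). It lies in the closed convex cone $\{t\,;\ \kappa_t\hbox{ is convex}\}$. This cone contains no line, since $\kappa_t$ is affine only for $t=0$.

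$2\Rightarrow3$. Apply Theorem 3.2 with $\Theta=\R$, $\kappa=0$ and $v=1$. The series $\Gamma_j$ are independent because $\Sigma$ contains no line.

$3\Rightarrow1$. Take $\kappa_j(\theta)=\Gamma_j(e^\theta)$ on $(-\infty,0)$, and use (F3). $\square$

\section{Comments}

\begin{enumerate}
\item The semigroup may be curved, and it may accumulate at $0$. For instance, there are $\kappa_1$ and $\kappa_2$ such that $t_1\kappa_1+t_2\kappa_2$ is a cumulant function if and only if $t_1\geq0$ and $0\leq t_2\leq t_1^2$. Accumulation at $0$ is the specific difficulty of the case $r\geq2$, since a closed semigroup of $[0,\infty)$ which accumulates at $0$ is the whole half-line. Step 1 and the choice of a minimal $t_0$ are designed for it.

\item If independent variables $X$ and $Y$ have cumulant functions $p\kappa$ and $p'\kappa$, then $\mathbb{E}(X|X+Y)=\frac p{p+p'}(X+Y)$. So linear regression, taken alone, allows every closed semigroup of shape parameters. The form of (\ref{gin}) comes entirely from the quadratic condition.

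\item The set (\ref{gin}) is unstable. Apply Theorem 3.2 to $\kappa(\theta)=-\log\det(e-\theta)$, with $v=e$ and with any closed subsemigroup $\Lambda$ of $\Lambda_V$. For $p\in\Lambda$ we obtain the law of $X+Ne$, where $X$ is Wishart, $N$ is an independent integer-valued variable and $\Pr(N\neq0)\leq\varepsilon p$. These laws live on the same cone and are invariant under the automorphisms of $V$. Their set of shape parameters is $\Lambda$. The same construction applies to the Riesz family and to any closed subsemigroup of its Gindikin set.

\item With the series of Theorem 3.1, the kernel $\exp\Gamma_t(z\overline w)$ on the unit disc is positive semidefinite if and only if $t\in\Sigma$. Likewise $\exp(\Gamma_t(e^{iu})-\Gamma_t(1))$ is a characteristic function if and only if $t\in\Sigma$. So the theorem also describes the possible joint exponent sets in these two settings.
\end{enumerate}

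\section{Polynomial variance functions: the sets $\Lambda_D(G)$}

In this section $r=1$. The series of Theorem 3.2 is assembled from infinitely many pieces. We now ask what can be done with a single polynomial.

Let $W(y)=y+w_2y^2+\cdots$ be a real polynomial. The equation
\begin{equation}\label{ode}
zm'(z)=W(m(z)),\qquad m(z)=z+m_2z^2+\cdots,
\end{equation}
has a unique solution near $0$. Put $k_W(z)=\sum m_nz^n/n$. If $e^{tk_W}\succeq0$, the coefficients of this series generate a natural exponential family on $\N$ with variance function $tW(m/t)$. Conversely, if $tW(m/t)$ is a variance function on an interval $(0,m_0)$, then the cumulant function is $tk_W(e^\theta)$, up to a translation of $\theta$ and an additive constant. Then $e^{tk_W}\succeq0$ by (F3). So the set of shape parameters of $W$ is
$$\Lambda(W)=\{t\geq0\,;\ e^{tk_W}\succeq0\}.$$
Similarly, for a polynomial $P$ with $P(0)=1$, we put $\Lambda[P]=\{t\geq0\,;\ P^{-t}\succeq0\}$.

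Say that $\Lambda\subset[0,\infty)$ is \emph{regular} if it contains $0$ and satisfies two conditions:
\begin{itemize}
\item $\Lambda_+=\Lambda\setminus\{0\}$ is a finite union of closed intervals of $\R$, possibly reduced to points, one of which is unbounded;
\item $\Lambda_++\Lambda_+$ is contained in the interior of $\Lambda$.
\end{itemize}

\head{Theorem 5.1}
\begin{enumerate}
\item For every regular set $\Lambda$, there are polynomials $W$ and $P$ such that $\Lambda(W)=\Lambda[P]=\Lambda$. The families with variance function $tW(m/t)$ have domain of means $(0,\infty)$.
\item For every closed semigroup $\Lambda\subset[0,\infty)$ and every compact set $B$ disjoint from it, there are polynomials $W$ and $P$ such that $\Lambda(W)=\Lambda[P]$ contains $\Lambda$ and is disjoint from $B$.
\end{enumerate}

\head{Examples.} Let $1<c<2$, and let $F$ be any finite union of points and closed intervals in $[1,c]$. Then $\{0\}\cup F\cup[c,\infty)$ is regular. Thus a polynomial variance function can have any finite number of isolated shape parameters, and these need not be in arithmetic progression. Another regular set is $\{0,1\}\cup[1.9,2.1]\cup[2.8,\infty)$.

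\vspace{4mm}
For a polynomial $G=z+G_2z^2+\cdots+G_Dz^D$, let $\Lambda_D(G)$ be the set of $t\geq0$ such that the coefficients of $e^{tG}$ of degree at most $D$ are nonnegative. It is a closed semigroup. It contains a half-line, because the $n$th coefficient is a polynomial in $t$ with leading term $t^n/n!$. So it is generated by its intersection with some interval $[0,T]$.

\head{Proposition 5.2} There are polynomials $P$ and $W$ such that $\Lambda[P]=\Lambda(W)=\Lambda_D(G)$ and $k_W\equiv G$ modulo $z^{D+1}$. Moreover $m(z)$ increases from $0$ to $\infty$ on the positive part of its interval of convergence.

\head{Proof.} We use the following consequence of Lemma 3.4.
\begin{itemize}
\item[$(*)$] Let $H=\sum_{n>D}H_nz^n$ with $H_n\geq n$. If $f_0=1$, $f_n\geq0$ for $n\leq D$, and $\sum_{n>D}|f_n|\leq\min(\tau,1)$, then $fe^{\tau H}\succeq0$.
\end{itemize}
Indeed, the $n$th coefficient of $-\sum_{i>D}\log(1-z^i)$ is at most $n$. In both constructions below, the coefficients of degree at most $D$ have the same signs as those of $e^{tG}$. So we only have to prove positivity for $t\in\Lambda_D(G)\cap[0,T]$.

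\topic{The polynomial $P$.} Let $Q$ be the Taylor polynomial of degree $D$ of $e^{-G}$. Put
$$S=\sum_{n=D+1}^{2D+1}(4z)^n,\qquad P(z)=Q(\varepsilon z)(1-S(z)).$$
Every $n>D$ is a sum of at most $n$ integers of $[D+1,2D+1]$. Hence $H=-\log(1-S)$ satisfies $H_n\geq4^n/n\geq n$ for $n>D$. For small $\varepsilon$, the series $f=Q(\varepsilon z)^{-t}$ satisfies $\|f-1\|\leq\min(t,1)$ for all $t\leq T$. Now apply $(*)$ to $P^{-t}=fe^{tH}$.

\topic{The polynomial $W$.} By (\ref{ode}), $(n-1)m_n$ equals $w_n$ plus a polynomial in the $w_i$ and $m_i$ with $i<n$. So we can choose $w_2,\ldots,w_D$ such that $k_W\equiv G$ modulo $z^{D+1}$. For large $M$ we complete them by $w_j=M^{j-1}$ for $D<j\leq2D+1$. The function $y(z)=Mm(z/M)$ then solves $zy'=W_M(y)$, where
$$W_M(y)=y+\sum_{j=2}^Dw_jM^{1-j}y^j+\sum_{j=D+1}^{2D+1}y^j.$$
We allow $M=\infty$ in this equation. We claim that there is $b>0$ such that, for all large $M$,
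\begin{equation}\label{low}
y_n\geq b^n\qquad(n>D).
\end{equation}

For large $M$, the polynomial $W_M$ is positive on $(0,\infty)$. So $y$ increases to $\infty$ at a finite point $z_M>0$, which depends continuously on $1/M$. Put $q=2D$. Near $z_M$ we have
$$q\log\frac{z_M}z=q\int_y^\infty\frac{dx}{W_M(x)}=y^{-q}\big(1+O(1/y)\big),$$
where the last factor is analytic in $(1/y,1/M)$. By the implicit function theorem, $1/y$ is an analytic function of $1/M$ and of $(q\log(z_M/z))^{1/q}$. It follows that the difference
\begin{equation}\label{sing}
y(z_Mz)-\big(q(1-z)\big)^{-1/q}
\end{equation}
is holomorphic and bounded in a fixed disc around $1$ slit along $[1,\infty)$, uniformly in large $M$.

For $M=\infty$, the recursion shows that $y\succeq0$ and that $y_n>0$ for all $n>D$. By Pringsheim's theorem, the radius of convergence is $z_\infty$. On a ray $z=\rho e^{i\alpha}$ with $e^{i\alpha}\neq1$, we have $|y(z)|<y(\rho)$ for $0<\rho<z_\infty$, and also $\rho\,\partial_\rho|y|\leq W_\infty(|y|)$. Comparison with the real solution shows that $y$ stays bounded, and therefore continues, along this ray beyond the circle $|z|=z_\infty$.

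Solutions of differential equations depend continuously on parameters. Hence there is $\eta>0$ such that (\ref{sing}) is holomorphic and bounded on $\{|z|<1+\eta\}\setminus[1,\infty)$, uniformly in large $M$. By the transfer theorem of Flajolet and Odlyzko (1990), a function which is holomorphic and bounded on such a domain has coefficients $O(1/n)$, with a constant depending only on $\eta$ and on the bound. Therefore
$$y_nz_M^n=\frac{q^{-1/q}}{\Gamma(1/q)}\,n^{1/q-1}+O(1/n)$$
uniformly in large $M$. This gives (\ref{low}) for $n\geq n_0$, with $n_0$ independent of $M$. For $D<n<n_0$ it follows by continuity from the case $M=\infty$.

Finally put $\beta=4/(bM)$. Then $k_W(\beta z)=G(\beta z)+H(z)/M$, where $H_n=y_n(4/b)^n/n\geq n$ for $n>D$. For $t\leq T$, the series $f=e^{tG(\beta z)}$ satisfies
$$\sum_{n>D}|f_n|\leq C\,t\,\beta^{D+1}\leq\min(t/M,1)$$
when $M$ is large, because $D\geq1$. Apply $(*)$ with $\tau=t/M$. $\square$

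\head{Proof of Theorem 5.1.} By Proposition 5.2, it is enough to construct suitable sets $\Lambda_D(G)$. We start from $G=z$ and $D=1$. We then remove unwanted values of $t$ in finitely many steps, always keeping $\Lambda\subset\Lambda_D(G)$.

At each step, let $k_W$ be the extension of $G$ given by Proposition 5.2. Let $c_n(t)$ be the coefficients of $e^{tk_W}$. They are nonnegative on $\Lambda$. Let $F$ be a polynomial with $F(0)=0$, and let $p_j(t)$ be the coefficients of $e^{tF}$. Put $M=D+1$. Given an integer $E$ and numbers $A,\lambda>0$, we replace $D$ by $ME$, and we replace $G$ by the Taylor polynomial of degree $ME$ of $k_W(z)+\lambda F(Az^M)$. The new coefficients are
\begin{equation}\label{merge}
\sum_{0\leq j\leq n/M}A^jp_j(\lambda t)\,c_{n-Mj}(t),\qquad n\leq ME.
\end{equation}
Those with $n\leq D$ have not changed, so values of $t$ already removed stay removed. The coefficient of index $Mj$, divided by $A^j$, equals $p_j(\lambda t)+O(1/A)$, in the $C^1$ sense on compact sets of $(t,\lambda)$.

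\topic{Removing a compact set $B$ disjoint from $\Lambda$.} By Lemma 3.5 and compactness, there are $F$ and $E$ such that $p_1,\ldots,p_E$ are nonnegative on $\Lambda$, while $\min_{j\leq E}p_j<0$ on $B$. Take $\lambda=1$ and $A$ large. This proves part 2.

\topic{Removing one side of an endpoint.} Now let $\Lambda$ be regular, and generated by $\Lambda\cap[0,T]$. Let $a\in\Lambda_+$ be such that some interval $(a,a+\delta)$ is disjoint from $\Lambda$. We first construct $F$ and $E$ such that
\begin{equation}\label{tight}
\begin{array}{l}
p_j>0\ \hbox{on }\Lambda\cap(0,T]\ \hbox{for }j<E,\\[1mm]
p_E>0\ \hbox{on }(\Lambda\cap(0,T])\setminus\{a\},\qquad p_E(a)=0,\qquad p_E'(a)<0.
\end{array}
\end{equation}
For small $\eta>0$, put
$$\Lambda'=\Big(\bigcup_{|u|\leq\eta}e^u\Lambda\Big)\setminus(ae^{-\eta},ae^{2\eta}).$$
The set $\Lambda_++\Lambda_+$ is closed, and it avoids the finitely many boundary points of $\Lambda$. So for small $\eta$, a sum of two nonzero elements of $\Lambda'$ lies in $\Lambda$ and stays away from $a$. Thus $\Lambda'$ is a closed semigroup. It contains $ae^{-\eta}$ but not $a$.

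Lemma 3.5 gives $F$ and $E_0$ such that $p_j\geq0$ on $\Lambda'$ for $j\leq E_0$, and $p_{E_0}(a)<0$. Adding a small positive multiple of $z+\cdots+z^{E_0}$ to $F$, we may assume that these $p_j$ are positive on $\Lambda'\setminus\{0\}$. Let $E\leq E_0$ be the least index such that $p_E$ has a zero in $[ae^{-\eta},a]$.

Subtract $\varepsilon z^E$ from $F$. This replaces $p_E(t)$ by $p_E(t)-\varepsilon t$ and leaves the $p_j$ with $j<E$ unchanged. Choose $\varepsilon>0$ small and not a critical value of $p_E(t)/t$. Then the new $p_E$ is positive on $\Lambda'\cap(0,2T]$, and its first zero $a'$ in $(ae^{-\eta},a)$ exists and is simple.

If $\eta$ is small and $t\in\Lambda\setminus\{a\}$, then $a't/a$ lies in $\Lambda'\cup(ae^{-\eta},a')$. Therefore (\ref{tight}) holds once $F$ is multiplied by $a'/a$.

We insert this $F$ in (\ref{merge}). Since $p_E'(a)\neq0$, we can choose $\lambda=\lambda(A)$, tending to $1$ as $A\to\infty$, such that the coefficient of index $ME$ vanishes at $t=a$. By (\ref{tight}) and $C^1$ convergence, for large $A$ this coefficient is nonnegative on the compact set $\Lambda\cap(0,T]$, and it is negative on some interval $(a,a+\delta')$. The coefficients with $n<ME$ involve only the $p_j$ with $j<E$, so they are nonnegative on $\Lambda\cap(0,T]$. Thus we have kept $\Lambda$ and removed $(a,a+\delta')$.

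If instead $(a-\delta,a)$ is disjoint from $\Lambda$, the same argument removes an interval $(a-\delta',a)$. In that case we delete $(ae^{-2\eta},ae^{\eta})$ in the definition of $\Lambda'$, and we take for $a'$ the last zero of $p_E$ in $(a,ae^\eta)$.

\topic{Conclusion.} After finitely many steps, both ends of every gap of $\Lambda$ have been removed, except possibly near $0$. But $\Lambda_D(G)$ is a semigroup which misses an open interval, so it also misses all small $t>0$. What remains of $\Lambda_D(G)\setminus\Lambda$ is therefore contained in a compact set disjoint from $\Lambda$. One more step removes it. $\square$

\head{Comments.} Three questions are not settled here. First, we do not know which finite unions of intervals are equal to some $\Lambda(W)$ when an endpoint is the sum of two positive elements. For these sets we only have part 2 of Theorem 5.1. Second, the degrees produced by the proof are very large, and we do not know the least degree for which $\Lambda(W)$ can have two bounded gaps and contain a half-line. Third, our Laplace transforms are not homogeneous. The method therefore says nothing about Gindikin sets of homogeneous polynomials, and in particular nothing about the conjecture of Scott and Sokal (2014) on elementary symmetric polynomials.

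\section{References}

\refer{Baslingker, J. and Dan, B.} (2022) `On Hadamard powers of positive semi-definite matrices.' arXiv:2201.04443.

\refer{Casalis, M.} (1991) `Les familles exponentielles \`a variance quadratique homog\`ene sont des lois de Wishart sur un c\^one sym\'etrique.' \textit{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{312}, 537--540.

\refer{Casalis, M. and Letac, G.} (1994) `Characterization of the Jorgensen set in generalized linear models.' \textit{Test} \textbf{3}, 145--162.

\refer{Curtiss, J. H.} (1942) `A note on the theory of moment generating functions.' \textit{Ann. Math. Statist.} \textbf{13}, 430--433.

\refer{Faraut, J. and Kor\'anyi, A.} (1994) \textit{Analysis on Symmetric Cones.} Oxford University Press.

\refer{FitzGerald, C. H. and Horn, R. A.} (1977) `On fractional Hadamard powers of positive definite matrices.' \textit{J. Math. Anal. Appl.} \textbf{61}, 633--642.

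\refer{Flajolet, P. and Odlyzko, A.} (1990) `Singularity analysis of generating functions.' \textit{SIAM J. Discrete Math.} \textbf{3}, 216--240.

\refer{Gindikin, S.} (1975) `Invariant generalized functions in homogeneous domains.' \textit{Funct. Anal. Appl.} \textbf{9}, 50--52.

\refer{Ishi, H.} (2000) `Positive Riesz distributions on homogeneous cones.' \textit{J. Math. Soc. Japan} \textbf{52}, 161--186.

\refer{J{\o}rgensen, B.} (1987) `Exponential dispersion models.' \textit{J. Roy. Statist. Soc. Ser. B} \textbf{49}, 127--162.

\refer{Letac, G., Malouche, D. and Maurer, S.} (2002) `The real powers of the convolution of a negative binomial distribution and a Bernoulli distribution.' \textit{Proc. Amer. Math. Soc.} \textbf{130}, 2107--2114.

\refer{Letac, G. and Mora, M.} (1990) `Natural real exponential families with cubic variance functions.' \textit{Ann. Statist.} \textbf{18}, 1--37.

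\refer{Letac, G. and Weso{\l}owski, J.} (2008) `Laplace transforms which are negative powers of quadratic polynomials.' \textit{Trans. Amer. Math. Soc.} \textbf{360}, 6475--6496.

\refer{Letac, G. and Weso{\l}owski, J.} (2010) `Why Jordan algebras are natural in statistics: quadratic regression implies Wishart distributions.' arXiv:1004.3148.

\refer{L\'evy, P.} (1937) `Sur les exponentielles de polyn\^omes et sur l'arithm\'etique des produits de lois de Poisson.' \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{54}, 231--292.

\refer{Morris, C. N.} (1982) `Natural exponential families with quadratic variance functions.' \textit{Ann. Statist.} \textbf{10}, 65--80.

\refer{Neumaier, A.} (2018) `Introduction to coherent spaces.' arXiv:1804.01402.

\refer{Scott, A. D. and Sokal, A. D.} (2014) `Complete monotonicity for inverse powers of some combinatorially defined polynomials.' \textit{Acta Math.} \textbf{213}, 323--392.

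\refer{Widder, D. V.} (1941) \textit{The Laplace Transform.} Princeton University Press.

\end{document}
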